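\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\autstar}{\mathcal{H}(\omega^*)}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}

\begin{document}

\title[Borel sets and the shift map]{Borel sets and the shift map: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s$ be the shift map on $\w^*=\beta\w\setminus\w$. Brian proved that no Borel set in the homeomorphism group of $\w^*$, with the compact-open topology, separates the conjugates of $\s$ from the conjugates of $\s^{-1}$. We give a short proof directly from the definitions. If $\w$ is divided into finite words, then laying the words end to end toward the right produces a conjugate of $\s$, and laying them toward the left produces a conjugate of $\s^{-1}$. For each Borel set, we find a division for which all the resulting maps lie on the same side of that set. The proof also applies to the finer topology generated by intersections of fewer than $\mathfrak s$ open sets.
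\end{abstract}

\maketitle

\section{Introduction}

The \emph{shift map} $\s$ is the homeomorphism that $n\mapsto n+1$ induces on the space $\w^*$ of free ultrafilters on $\w$. Write $\autstar$ for the homeomorphism group of $\w^*$, carrying the compact-open topology. Conjugate members of this group are called \emph{isomorphic}, and $\Iso(g)$ denotes the isomorphism class of $g$.

Van Douwen \cite{vD} showed that no isomorphism between $\s$ and $\s^{-1}$ is induced by a map on $\w$. Together with Shelah's model in which every homeomorphism of $\w^*$ is so induced \cite{Sh}, this makes it consistent that $\Iso(\s)\neq\Iso(\s^{-1})$. Brian \cite{B24} has since shown that the two classes coincide under \CH; see \cite{BF} for related results. Earlier, he had proved in \ZFC\ that the difference between them, when there is one, is invisible to Borel sets.

\begin{maintheorem}[Brian {\cite[Theorem 4.3]{B20}}]
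No Borel subset of $\autstar$ contains one of $\Iso(\s)$ and $\Iso(\s^{-1})$ while being disjoint from the other.
\end{maintheorem}

Here ``Borel'' refers to the $\sigma$-algebra generated by all open sets, not just the basic ones.

The proof in \cite{B20}, which is the only earlier one we know, describes the topology by finite digraphs and uses chain transitivity to determine which digraphs the two classes realize. It then shows that each class is a Baire space, by splicing together walks through an infinite sequence of digraphs, and concludes with a category argument. The proof given here needs none of these steps. It uses two operations: cutting a listing of $\w$ into finite words, and putting the words together in a new order. A suitable cutting settles membership in a given open set, and a diagonal argument passes from open sets to Borel sets.

Several ingredients have precedents. In the proof of \cite[Theorem 3.8]{B20}, a result not used there for the main theorem, Brian cuts $\w$ into intervals and reverses their order to approximate $\s$ by a conjugate of $\s^{-1}$. That construction is our starting point. What we add is a way to iterate such cuts and take a limit, which makes them sufficient for all Borel sets. The partial order we use resembles the almost-coarsening order on partitions studied by Matet \cite{Ma}, and Veli\v{c}kovi\'c's order of partial injections \cite{Ve} (see also \cite[Section 2]{SS}); both are countably closed. Showing that the sets ``decided'' by such an order form a $\sigma$-algebra is a standard method, going back to Burstin and Marczewski (see \cite{BBRW}). No result from these papers is needed in our proof.

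Section~\ref{sec:space} contains the one fact about the compact-open topology that we use. Section~\ref{sec:words} introduces the partial order and proves its basic properties. Section~\ref{sec:main} deduces the main theorem, and then a common strengthening of Theorems 3.8 and 4.3 of \cite{B20}.

\section{The space $\autstar$}\label{sec:space}

For $A\sub\w$, let $A^*=\{u\in\w^*: A\in u\}$. These sets form a clopen basis for $\w^*$. A bijection $f$ between cofinite subsets of $\w$ induces a map $f^*\in\autstar$, and this operation respects composition and inverses. If $f(n)=g(n)$ for all but finitely many $n\notin D$, then $f^*$ and $g^*$ agree outside $D^*$.

The compact-open topology has as a subbasis the sets
\[
V(K,U)=\{h\in\autstar : h[K]\sub U\},
\]
with $K\sub\w^*$ compact and $U\sub\w^*$ open.

\begin{lemma}\label{lem:small}
Let $O\sub\autstar$ be open, let $g\in O$, and let $L\sub\w$ be infinite. There is an infinite $D\sub L$ such that every $h\in\autstar$ agreeing with $g$ outside $D^*$ belongs to $O$.
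\end{lemma}

\begin{proof}
Say $g\in\bigcap_{i<k}V(K_i,U_i)\sub O$, and fix $u\in L^*$. For each $i$, the open sets $\w^*\setminus K_i$ and $g^{-1}[U_i]$ cover $\w^*$. So $u$ has a neighborhood $D^*$, with $D\sub L$, such that for each $i$
\begin{equation}\label{eq:small}
D^*\cap K_i=\emptyset \quad\text{or}\quad g[D^*]\sub U_i.
\end{equation}
Suppose $h$ agrees with $g$ outside $D^*$. Both maps are bijections, so $h[D^*]=g[D^*]$. In the first case of \eqref{eq:small} we have $h[K_i]=g[K_i]\sub U_i$, and in the second $h[K_i]\sub g[K_i]\cup g[D^*]\sub U_i$. Hence $h\in O$.
\end{proof}

\section{The combinatorics of the shift map}\label{sec:words}

A \emph{line} is a listing of $\w$, without repetitions, in one of the two forms
\[
a_0\,a_1\,a_2\cdots \qquad\text{or}\qquad \cdots a_2\,a_1\,a_0.
\]
Given a line $x$, let $s_x$ send each number to its right-hand neighbor in $x$, when it has one, and let $\s_x=s_x^*\in\autstar$. If $\pi$ is the permutation $n\mapsto a_n$, then $\s_x=\pi^*\s(\pi^*)^{-1}$ for a line of the first form, and $\s_x=\pi^*\s^{-1}(\pi^*)^{-1}$ for a line of the second form.

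A \emph{word} is a nonempty finite sequence of distinct natural numbers. In set-theoretic expressions, a word stands for the set of its entries. A \emph{condition} is a set of words that partitions $\w$. For conditions $p$ and $q$, write $q\le p$ if all but finitely many words of $q$ are concatenations of words of $p$. This relation is transitive: if $r\le q\le p$, then the finitely many exceptional words of $q$ meet only finitely many words of $r$. Define
\[
[p]=\{\s_x : x \text{ is a line obtained by concatenating the words of some } q\le p\}.
\]
By transitivity, $q\le p$ implies $[q]\sub[p]$.

\begin{lemma}\label{lem:both}
For every condition $p$, the set $[p]$ meets both $\Iso(\s)$ and $\Iso(\s^{-1})$.
\end{lemma}

\begin{proof}
Enumerate the words of $p$ as $w_0,w_1,w_2,\dots$ and consider the lines $w_0w_1w_2\cdots$ and $\cdots w_2w_1w_0$. (Each word keeps its internal order.)
\end{proof}

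\begin{lemma}\label{lem:fusion}
If $p_0\ge p_1\ge p_2\ge\cdots$, then there is a condition $q$ with $q\le p_m$ for all $m$.
\end{lemma}

\begin{proof}
Choose finite sets $\emptyset=F_0\sub F_1\sub\cdots$ with union $\w$, each $F_n$ a union of words of $p_n$, so large that
\begin{itemize}
\item[$(\dagger)$] for all $m\le n$, every word of $p_n$ outside $F_n$ is a concatenation of words of $p_m$.
\end{itemize}
This is possible because, for each $n$, only finitely many words of $p_n$ are exceptional for some $m\le n$.

The set $\w\setminus F_n$ is a union of words of $p_n$. So is $\w\setminus F_{n+1}$, by $(\dagger)$ for $p_{n+1}$, and hence so is their difference $F_{n+1}\setminus F_n$. Therefore
\[
q=\bigcup_{n\in\w}\{w\in p_n : w\sub F_{n+1}\setminus F_n\}
\]
is a condition. By $(\dagger)$, every word of $q$ outside the finite set $F_m$ is a concatenation of words of $p_m$. Thus $q\le p_m$.
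\end{proof}

\section{A proof of the main theorem}\label{sec:main}

A condition $q$ \emph{decides} a set $B\sub\autstar$ if $[q]\sub B$ or $[q]\cap B=\emptyset$. In that case every $r\le q$ decides $B$ too. Call $B$ \emph{decidable} if for every condition $p$, some $q\le p$ decides $B$.

\begin{lemma}\label{lem:open}
Every open set $O\sub\autstar$ is decidable.
\end{lemma}

\begin{proof}
Fix $p$. If $[p]\cap O=\emptyset$, then $p$ decides $O$. Otherwise $\s_x\in O$ for some line $x$ obtained by concatenating the words of some $p'\le p$. Let $L$ be the set of last entries of the words of $p'$. Apply Lemma~\ref{lem:small} to $O$, $\s_x$ and $L$ to get an infinite $D\sub L$.

Cut $x$ immediately after each member of $D$. Since $D$ is infinite and $x$ is infinite in only one direction, the pieces are finite, so they form a condition $q$. Since $D\sub L$, we have $q\le p'\le p$.

We check that $[q]\sub O$. Let $y$ be a line obtained by concatenating the words of some $r\le q$. Each $n\notin D$, other than the last entry of $x$ if there is one, is immediately followed by $s_x(n)$ in a word of $q$. All but finitely many words of $q$ appear unbroken in words of $r$, and hence in $y$. So $s_y(n)=s_x(n)$ for all but finitely many $n\notin D$. Thus $\s_y$ agrees with $\s_x$ outside $D^*$, and $\s_y\in O$ by the choice of $D$.
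\end{proof}

\begin{proof}[Proof of the main theorem]
The complement of a decidable set is decidable. Suppose $B_0,B_1,\dots$ are decidable, and fix $p$. Choose $p\ge p_0\ge p_1\ge\cdots$ with $p_n$ deciding $B_n$, and use Lemma~\ref{lem:fusion} to find $q$ below all of them. Then $[q]$ is either contained in some $B_n$ or disjoint from every $B_n$, so $q$ decides $\bigcup_n B_n$.

The decidable sets therefore form a $\sigma$-algebra, which by Lemma~\ref{lem:open} includes all Borel sets. Given a Borel set $B$, take a condition $q$ deciding it. By Lemma~\ref{lem:both}, either $B$ meets both $\Iso(\s)$ and $\Iso(\s^{-1})$, or its complement does. In neither case can $B$ contain one class and miss the other.
\end{proof}

The topology entered this proof only through Lemma~\ref{lem:small}, and this gives a stronger statement at little cost. The \emph{splitting number} $\mathfrak s$ is the least size of a family $\mathcal A$ of subsets of $\w$ such that for every infinite $D\sub\w$, there is some $A\in\mathcal A$ with $D\cap A$ and $D\setminus A$ both infinite. Let $\tau$ be the topology on $\autstar$ whose basic open sets are the intersections of fewer than $\mathfrak s$ open sets. Since $\mathfrak s$ is uncountable, every $G_\delta$ set is $\tau$-open.

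\begin{theorem}\label{thm:s}
Let $B_0,B_1,\dots$ be Borel sets for the topology $\tau$. There are $f\in\Iso(\s)$ and $g\in\Iso(\s^{-1})$ that belong to exactly the same sets $B_n$.
\end{theorem}

\begin{proof}
We first extend Lemma~\ref{lem:small} to $\tau$-open sets $O$. Let $g\in O$, and let $L\sub\w$ be infinite. We have $g\in\bigcap_{i<\kappa}V(K_i,U_i)\sub O$ for some $\kappa<\mathfrak s$. By compactness, choose $A_i\sub\w$ with $K_i\sub A_i^*\sub g^{-1}[U_i]$. Since $\kappa<\mathfrak s$, there is an infinite $D\sub L$ such that for each $i$, either $D\cap A_i$ or $D\setminus A_i$ is finite. Then \eqref{eq:small} holds for each $i$, and the rest of the proof of Lemma~\ref{lem:small} is unchanged.

The proofs above now show that every $\tau$-Borel set is decidable. By Lemma~\ref{lem:fusion}, a single condition $q$ decides all the $B_n$. Take $f$ and $g$ in $[q]$ from Lemma~\ref{lem:both}.
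\end{proof}

Theorem 3.8 of \cite{B20} says that an intersection $G$ of fewer than $\mathfrak s$ open sets meets $\Iso(\s)$ if and only if it meets $\Iso(\s^{-1})$. This follows from Theorem~\ref{thm:s}: if $G$ met just one of the classes, then the union of the conjugates of $G$ would be a $\tau$-open set containing that class and missing the other.

\end{document}
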